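\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\newcommand{\Boot}{\mathscr{B}}
\newcommand{\CI}{\langle\mathcal{CI}\rangle}
\newcommand{\Toep}{\mathcal{T}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\Ind}{Ind}
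\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Groupoid Models for Group Actions]{Fell Algebras and Twisted
  Groupoid Models for Group Actions on Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a countable group $\Gamma$, we show that every $\Gamma$-algebra
  in the equivariant bootstrap class is $KK^{\Gamma}$-equivalent to
  the \cs-algebra of an equivariant twist over the equivalence
  relation of a local homeomorphism. We deduce that an amenable outer
  action of $\Gamma$ on a stable Kirchberg algebra is cocycle
  conjugate to an action on a twisted principal groupoid if and only
  if it lies in that class. For torsion-free amenable groups this
  covers all outer actions on stable UCT Kirchberg algebras.
\end{abstract}

\maketitle

\section{Introduction}

This article determines which amenable outer actions of countable
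groups on stable Kirchberg algebras come from actions on twisted
groupoids. The answer rests on Dixmier--Douady theory. Raeburn and
Taylor \cite{RT} realized every Dixmier--Douady class \cite{DD} by a
twist over an \'etale equivalence relation. Ionescu, Kumjian, Sims and
Williams \cite{IKSW} computed the class for central extensions of the
equivalence relation $R(\psi)$ of a local homeomorphism $\psi$. If the
range of $\psi$ is only required to be locally Hausdorff, then twists
over $R(\psi)$ give all separable Fell algebras up to Morita
equivalence \cite{HKS}. Group actions on continuous-trace algebras are
organized by the equivariant Brauer group \cite{CKRW}. We show that
these elementary objects already exhaust the equivariant bootstrap
class.

Without a group action, groupoid models for Kirchberg algebras are well
understood. A Kirchberg algebra has a Cartan subalgebra exactly when it
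satisfies the universal coefficient theorem (UCT); see
\cite{Spi1,Kat1,BL1,Li}. Evington and Sibbel recently showed that the
groupoid can be taken to be principal \cite{ES1,ES2}. Gabe and Szab\'o
\cite{GS} classified amenable outer actions on stable Kirchberg
algebras by equivariant $KK$-theory, and it is natural to ask which of
these actions have such models. Spielberg \cite{Spi2} and Katsura
\cite{Kat2} constructed actions of certain finite groups that induce a
prescribed action on $K$-theory, but they do not prescribe the
equivariant $KK$-class. Barlak and Li \cite{BL1,BL2} proved, for
certain actions of finite cyclic groups on $\mathcal O_{2}$, that an
invariant Cartan subalgebra exists exactly when the crossed product
satisfies the UCT. The general existence results of Meyer \cite{Mey}
and of Ozawa and Suzuki \cite{OS} produce actions on Kirchberg
algebras, but not on groupoids.

The difficulty is that a $KK$-class in the UCT class is just a pair of
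abelian groups, which can be realized from a presentation, whereas no
comparable algebraic description of $KK^{\Gamma}$-classes is available
for a general group $\Gamma$. We therefore realize morphisms as well
as objects, using homomorphisms of multiplicity one.

Our results are these. Let $\Gamma$ be any countable group. Let
$\Boot^{\Gamma}$ be the localizing subcategory of $KK^{\Gamma}$
generated by the algebras $C_{0}(\Gamma/F)$ with $F$ finite. For finite
$\Gamma$ this is the usual equivariant bootstrap class.
Theorem~\ref{thm-fell} says that a $\Gamma$-algebra lies in
$\Boot^{\Gamma}$ if and only if it is $KK^{\Gamma}$-equivalent to a
Fell algebra in whose spectrum every compact set is wandering. Thus
every class in $\Boot^{\Gamma}$ is represented by a $\Gamma$-equivariant
twist over some $R(\psi)$. The main tool is Snaith's description of
$K$-theory in terms of the stable homotopy of $\C P^{\infty}$
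\cite{Sna}, together with its equivariant form \cite{SO}. The statement
and proof of this theorem take up
Sections~\ref{sec-class}--\ref{sec-model}.

In Section~\ref{sec-kirchberg} we pass from Fell algebras to Kirchberg
algebras. Theorem~\ref{thm-main} says that for an amenable outer action
$\alpha$ of $\Gamma$ on a stable Kirchberg algebra, three conditions are
equivalent: $\alpha$ lies in $\Boot^{\Gamma}$; $\alpha$ is cocycle
conjugate to an action preserving a Cartan subalgebra; and $\alpha$ is
cocycle conjugate to an action preserving a \cs-diagonal. If $\Gamma$
is amenable, the first condition can be tested on finite cyclic
subgroups. If $\Gamma$ is also torsion free, it is just the UCT
(Corollary~\ref{cor-amenable}). In contrast with the case of the
trivial group, the twist is indispensable: a Dixmier--Douady class
obstructs untwisted models for actions of $\Z^{3}$ on $\Oinf\otimes\K$
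(Example~\ref{ex-twist}). Unital Kirchberg algebras are covered only
after stabilization, and we do not treat non-discrete groups.

The necessity of the bootstrap condition is an equivariant version of
the argument of Barlak and Li. It is derived from known results on the
Baum--Connes conjecture in Appendix~\ref{sec-appendix}.

\section{Fell Algebras and Thin Homomorphisms}
\label{sec-fell}

Throughout, $\Gamma$ is a countable group, and a \emph{$\Gamma$-algebra}
is a separable \cs-algebra with an action of $\Gamma$. We write $\K$ for
the compact operators on $\ell^{2}$ and $S$ for $C_{0}(0,1)$, both with
the trivial action, and $SB=S\otimes B$. An action on a nuclear
\cs-algebra is amenable if and only if the reduced crossed product is
nuclear \cite[Th\'eor\`eme~4.5]{AD}.

A \emph{diagonal} in $B$ is a commutative subalgebra that contains an
approximate identity for $B$ and is the range of a faithful conditional
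expectation whose kernel is densely spanned by normalizers of square
zero \cite{Kum1}. Diagonals correspond to twists over principal \'etale
groupoids, and Cartan subalgebras correspond to twists over
topologically principal ones \cite{Kum1,Ren}. These correspondences are
canonical. So an action leaving the subalgebra invariant is the same
thing as an action on the twist.

A positive element $e\in B$ is \emph{abelian} if $eBe$ is commutative,
or equivalently if $\pi(e)$ has rank at most one for every irreducible
representation $\pi$. The ideal generated by an abelian element is
Morita equivalent to a commutative algebra. A \emph{Fell algebra} is a
\cs-algebra generated as an ideal by its abelian elements. Fell algebras
are liminary, and a Fell algebra has continuous trace if and only if its
spectrum is Hausdorff; see \cite[\S3]{HKS}.

\begin{definition}
  A \emph{frame} for a $\Gamma$-algebra $B$ is a countable family of
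  mutually orthogonal projections $p_{i}\in M(B)$, permuted by $\Gamma$
  and summing strictly to $1$, such that each $p_{i}Bp_{i}$ is
  commutative.
\end{definition}

\begin{lemma}
  \label{lem-frame}
  Every Fell $\Gamma$-algebra is equivariantly Morita equivalent to one
  with a frame. If $(p_{i})$ is a frame for $B$, then
  $\bigoplus_{i}p_{i}Bp_{i}$ is an invariant diagonal in $B$.
\end{lemma}
\begin{proof}
  Let $(e_{k})$ be a sequence of abelian elements generating the given
  algebra $B$ as an ideal. Then
  $X=\bigoplus_{(\gamma,k)}\overline{\gamma(e_{k})B}$ is a full
  invariant submodule of $\ell^{2}(\Gamma\times\N)\otimes B$, and the
  projections onto its summands are a frame for $\K(X)$. For the second
  statement, $b\mapsto\sum_{i}p_{i}bp_{i}$ is a faithful expectation.
  Its kernel is densely spanned by the spaces $p_{i}Bp_{j}$ with
  $i\neq j$, and these consist of normalizers of square zero.
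\end{proof}

\begin{remark}
  \label{rem-psi}
  This is the construction of \cite{HKS}, applied to a translation
  invariant family of abelian elements. The natural map $\psi$ from the
  spectrum of the diagonal onto $\widehat B$ is a local homeomorphism,
  and $B=\cs(R(\psi);\Sigma)$ for a twist $\Sigma$ on which $\Gamma$
  acts; see \cite[\S\S5--6]{HKS}.
\end{remark}

For $a,b\in B$, Kadison's transitivity theorem gives
\begin{equation}
  \label{eq-N}
  N(a,b):=\sup_{\|x\|\le1}\|axb\|
  =\sup_{\pi\in\widehat B}\|\pi(a)\|\,\|\pi(b)\|.
\end{equation}

\begin{definition}
  A Fell $\Gamma$-algebra $B$ is \emph{wandering} if
  $N(a,\gamma(b))\to0$ as $\gamma\to\infty$ for all $a,b\in B$.
  Equivalently, $\{\gamma:\gamma L\cap L\neq\emptyset\}$ is finite for
  every compact $L\subset\widehat B$.
\end{definition}

\begin{example}
  A continuous-trace $\Gamma$-algebra is wandering exactly when $\Gamma$
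  acts properly on its spectrum. If $F\subset\Gamma$ is finite and $D$
  is a Fell $F$-algebra, then $\Ind_{F}^{\Gamma}D$ is wandering.
  Countable direct sums of wandering Fell algebras are wandering, and so
  is the tensor product of a wandering Fell algebra with any Fell
  $\Gamma$-algebra.
\end{example}

If $B$ is wandering, then the orbits in $\widehat B$ are closed and the
stability groups are finite. Hence $B\rtimes\Gamma$ is of type~I by
Takesaki's theorem \cite{Tak}. In particular the action is amenable.

\begin{definition}
  A homomorphism $\theta:D\to B$ of Fell algebras is \emph{thin} if, for
  every irreducible representation $\pi$ of $B$, the nondegenerate part
  of $\pi\circ\theta$ is zero or irreducible.
\end{definition}

Thin homomorphisms take abelian elements to abelian elements. They are
closed under composition and tensor products, and they include the
inclusions of hereditary subalgebras. The mapping cone of
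$\theta:D\to B$ is
\[
  C_{\theta}=\{(d,f)\in D\oplus C_{0}((0,1],B):f(1)=\theta(d)\}.
\]
It contains $SB$ as an ideal with quotient $D$.

\begin{lemma}
  \label{lem-cone}
  \begin{enumerate}
  \item Let $\theta:D\to B$ be an equivariant homomorphism of wandering
    Fell algebras. Suppose that $D$ is the closed sum of ideals, not
    necessarily invariant, on each of which $\theta$ is thin. Then
    $C_{\theta}$ is a wandering Fell algebra.
  \item The inductive limit of a sequence of wandering Fell algebras and
    thin equivariant homomorphisms is a wandering Fell algebra.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) An irreducible representation of $C_{\theta}$ either factors
  through $D$ or has the form $(d,f)\mapsto\pi(f(t))$ with $0<t<1$ and
  $\pi\in\widehat B$. So if $e$ is an abelian element of one of the
  given ideals, then $(e,t\mapsto t\theta(e))$ is abelian. These
  elements and the abelian elements of $SB$ generate $C_{\theta}$ as an
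  ideal. The wandering condition follows from the second formula in
  \eqref{eq-N}, because the range of each path $f$ is precompact in $B$.

  (b) An abelian element of one term is abelian in all later terms, and
  hence in the limit. So the limit is a Fell algebra. By the second
  formula in \eqref{eq-N}, thin homomorphisms do not increase $N$. By
  the first, neither do the canonical maps into the limit.
\end{proof}

\section{A Class of Actions}
\label{sec-class}

We regard $KK^{\Gamma}$ as a triangulated category with countable direct
sums \cite{MN}, and write its product as composition. A
\emph{localizing} subcategory is a triangulated subcategory closed under
countable direct sums. Let $\Boot^{\Gamma}$ be the localizing subcategory
generated by the $C_{0}(\Gamma/F)$ with $F$ finite. Let $\CI$ be the one
generated by all algebras induced from finite subgroups. We use three
known facts.

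\begin{itemize}
\item[(K1)] For finite $F\subset\Gamma$, restriction to the summand over
  the trivial coset is an isomorphism
  $KK^{\Gamma}_{*}(\Ind_{F}^{\Gamma}D,A)\cong KK^{F}_{*}(D,A)$
  \cite[\S3]{MN}. In particular
  $KK^{\Gamma}_{*}(C_{0}(\Gamma/F),A)=K^{F}_{*}(A)$.
\item[(K2)] For a finite group $F$, the class $\Boot^{F}$ consists of the
  $F$-algebras that are $KK^{F}$-equivalent to $F$-algebras of type~I.
  It is generated by the $C(F/C)$ with $C$ cyclic, and an $F$-algebra
  lies in it if and only if its restriction to each cyclic subgroup $C$
  lies in $\Boot^{C}$. See \cite[Theorem~3.10]{DEM} and
  \cite[Corollaries~3.2 and~3.3]{MNa}.
\item[(K3)] Proper $\Gamma$-algebras lie in $\CI$. If $\Gamma$ has the
  Haagerup property, then all $\Gamma$-algebras do. See \cite{HK} and
  \cite[\S\S7--8]{MN}.
\end{itemize}

Call a morphism in $KK^{\Gamma}$ a \emph{$K$-equivalence} if it induces
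isomorphisms on $K^{F}_{*}$ for all finite $F\subset\Gamma$. By (K2), the
$C_{0}(\Gamma/C)$ with $C$ finite cyclic generate $\Boot^{\Gamma}$. So it
suffices to test on finite cyclic subgroups. A $K$-equivalence between
objects of $\Boot^{\Gamma}$ is invertible, since its cone $Q$ lies in
$\Boot^{\Gamma}$ and receives no nonzero morphism from $\Boot^{\Gamma}$,
so that $\id_{Q}=0$.

\begin{lemma}
  \label{lem-recognize}
  A $\Gamma$-algebra $A$ lies in $\Boot^{\Gamma}$ if and only if
  $A\in\CI$ and $\Res_{F}A\in\Boot^{F}$ for every finite
  $F\subset\Gamma$.
\end{lemma}
\begin{proof}
  The two conditions define a localizing subcategory containing the
  generators of $\Boot^{\Gamma}$, so they are necessary. Suppose they
  hold. The groups $K^{F}_{*}$ are countable and commute with direct
  sums, so the usual cellular approximation gives a $K$-equivalence
  $A'\to A$ with $A'\in\Boot^{\Gamma}$. Its restriction to any finite $F$
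  is a $K$-equivalence in $\Boot^{F}$, and so is invertible. By (K1), its
  cone receives no nonzero morphism from $\CI$. The cone lies in $\CI$,
  so it is zero.
\end{proof}

The next result is proved in Appendix~\ref{sec-appendix}.

\begin{prop}
  \label{prop-necessary}
  Let $A$ be a nuclear $\Gamma$-algebra. If the action is amenable and
  leaves a Cartan subalgebra invariant, then $A\in\Boot^{\Gamma}$.
\end{prop}

Together with Lemma~\ref{lem-frame}, this shows that wandering Fell
algebras lie in $\Boot^{\Gamma}$. Our first theorem says that, up to
equivalence, there is nothing else in $\Boot^{\Gamma}$.

\begin{thm}
  \label{thm-fell}
  Let $\Gamma$ be a countable group and $A$ a $\Gamma$-algebra. There is
  a wandering Fell $\Gamma$-algebra $B$ and a $K$-equivalence in
  $KK^{\Gamma}(B,A)$. It is invertible if and only if
  $A\in\Boot^{\Gamma}$. In particular, every object of $\Boot^{\Gamma}$ is
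  $KK^{\Gamma}$-equivalent to $\cs(R(\psi);\Sigma)$ for an equivariant
  local homeomorphism $\psi$ onto a locally Hausdorff space and an
  equivariant twist $\Sigma$.
\end{thm}

We will build $B$ by attaching mapping cones. To stay among Fell
algebras, we must first represent $K$-theory classes by thin
homomorphisms. This is done in the next section, and the theorem is
proved in Section~\ref{sec-model}.

\section{The Snaith Construction}
\label{sec-snaith}

In this section $C$ is a finite cyclic group, and homomorphisms and
homotopies are $C$-equivariant. We write $\rho$ for the complex regular
representation, and put $\K_{C}=\K(\rho\otimes\ell^{2})$. We identify
$\K_{C}\otimes\K_{C}$ with $\K_{C}$ by an equivariant unitary; any two
choices are homotopic. Representations denoted $V$ are finite
dimensional and complex.

\begin{lemma}
  \label{lem-bott}
  For each representation $V$ of $C$, there is a thin homomorphism
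  $b_{V}:S\to S\otimes C_{0}(V)\otimes\K_{C}$ with
  $[b_{V}]=\id_{S}\otimes u_{V}$ for an invertible
  $u_{V}\in KK^{C}(\C,C_{0}(V)\otimes\K_{C})$.
\end{lemma}
\begin{proof}
  First let $V=\C_{\chi}$ be a character. For $z\in V$, let $q(z)$ be the
  projection onto the line through $(z,\max(1-|z|,0))$ in
  $\C_{\chi}\oplus\C\subset\rho\otimes\ell^{2}$. For $|z|\ge1$ this is the
  projection $q_{\infty}$ onto $\C_{\chi}$. Put
  $h(z)=\min(1,\max(2-|z|,0))$ and
  \[
    b_{V}(g)(t,z)=
    \begin{cases}
      g(2t\,h(z))\,q(z)&\text{if $t\le\frac12$,}\\
      g((2-2t)h(z))\,q_{\infty}&\text{if $t\ge\frac12$.}
    \end{cases}
  \]
  The two formulas agree at $t=\frac12$, and $b_{V}$ is thin. Regard it as
  a map into $S\otimes C(V^{+})\otimes\K_{C}$ and deform $h$ to $1$. The
  result is the concatenation of $\id_{S}\otimes q$ with the reverse of
  $\id_{S}\otimes q_{\infty}$. So $u_{V}=[q]-[q_{\infty}]$. This is a Thom
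  class, and it is invertible by equivariant Bott periodicity. For a
  general $V$, write $V$ as a sum of characters and apply these maps in
  turn to the factor $S$.
\end{proof}

For Fell $C$-algebras, let $[D,B]$ be the set of thin homomorphisms
$D\to B$ modulo homotopy through thin homomorphisms. Put
\[
  \sigma(B)=\varinjlim_{n}\,[C_{0}(n\rho),C_{0}(n\rho)\otimes B].
\]
Since $\rho$ has a trivial summand, concatenation makes $\sigma(B)$ an
abelian group. Tensor products give pairings
$\sigma(B)\times\sigma(B')\to\sigma(B\otimes B')$. Let
$T=C_{0}(\rho)\otimes\K_{C}$, let $\beta_{\rho}\in\sigma(T)$ be the class
defined by $b_{\rho}$, and put
\[
  \kk(B)=\varinjlim_{k}\sigma(B\otimes T^{\otimes k}),
\]
where the connecting maps multiply by $\beta_{\rho}$. There is a
homomorphism $\tau:\kk(B)\to K^{C}_{0}(B)$, natural for thin
homomorphisms. It sends the class of
$\theta:C_{0}(n\rho)\to C_{0}(n\rho)\otimes B\otimes T^{\otimes k}$ to the
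unique $\xi$ with $[\theta]=\id\otimes\xi\otimes u_{\rho}^{\otimes k}$.

The next lemma is a form of the equivariant Snaith theorem of Spitzweck
and {\O}stv{\ae}r \cite{SO}. We deduce the version we need from the
classical theorem \cite{Sna}, which says that
\begin{equation}
  \label{eq-snaith}
  \pi^{s}_{*}(\C P^{\infty}_{+})[\beta^{-1}]=\Z[\beta,\beta^{-1}].
\end{equation}
Here the ring structure comes from the tensor product of lines, and
$\beta$ is the reduced class of $\C P^{1}\subset\C P^{\infty}$. For the
equivariant stable homotopy theory used below, see \cite{May}.

\begin{lemma}
  \label{lem-commutative}
  If $B$ is commutative, then $\tau:\kk(B)\to K^{C}_{0}(B)$ is bijective.
\end{lemma}
\begin{proof}
  Let $P$ be the $C$-space of rank-one projections in $\K_{C}$. A nonzero
  thin homomorphism $C_{0}(V)\to\K_{C}$, not necessarily equivariant, has
  the form $f\mapsto f(v)q$ with $v\in V$ and $q\in P$. This gives a
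  continuous equivariant bijection from $V^{+}\wedge P_{+}$ onto the space
  of all such homomorphisms, including zero. It is an equivariant
  homotopy equivalence, with inverse obtained by collapsing the
  complement of a ball in $V$. So for $B=C_{0}(Y)$,
  \[
    \kk(B)=\varinjlim_{k,n}\,
    \bigl[Y^{+}\wedge((n+k)\rho)^{+},\,(n\rho)^{+}\wedge P_{+}\bigr]^{C}.
  \]
  The space $Y^{+}$ is an inverse limit of finite pointed $C$-complexes,
  and both this expression and $K$-theory carry such limits to direct
  limits. So we may assume that $Y^{+}$ is a finite $C$-complex.

  Then $\kk(B)$ is the reduced cohomology of $Y^{+}$ in degree zero with
  coefficients in the genuine $C$-spectrum
  $M=\Sigma^{\infty}P_{+}[\beta_{\rho}^{-1}]$. The map $\tau$ is induced by
  the map $M\to KU_{C}$ that the tautological line bundle on $P$
  determines. It suffices to show that this map is an equivalence on
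  geometric fixed points $\Phi^{H}$ for each subgroup $H$ of $C$.

  We have $P^{H}\simeq\widehat H\times\C P^{\infty}$, compatibly with tensor
  products. Hence
  \[
    \pi_{*}\Phi^{H}\Sigma^{\infty}P_{+}
    =\pi_{*}^{s}(\C P^{\infty}_{+})\otimes\Z[\widehat H].
  \]
  By the proof of Lemma~\ref{lem-bott}, $\beta_{\rho}$ is the product over
  $\chi\in\widehat C$ of the stable classes $\beta_{\chi}=[q]-[q_{\infty}]$
  on $\C_{\chi}^{+}$. If $\chi|_{H}$ is trivial, then
  $\Phi^{H}\beta_{\chi}=\beta$. Otherwise the fixed set of $\C_{\chi}^{+}$ is
  $\{0,\infty\}$, and $\Phi^{H}\beta_{\chi}=1-\chi|_{H}$. Every character of
  $H$ extends to $C$. So \eqref{eq-snaith} gives
  \[
    \pi_{*}\Phi^{H}M=\Z[\widehat H][\beta^{\pm1}]
    \bigl[(1-\lambda)^{-1}:1\neq\lambda\in\widehat H\bigr].
  \]
  On the other hand, $\pi_{*}\Phi^{H}KU_{C}$ is obtained from
  $\pi^{H}_{*}KU_{C}=\Z[\widehat H][\beta^{\pm1}]$ by inverting the Euler
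  classes $1-\lambda$ of the nontrivial characters. The map between these
  rings is multiplicative, fixes each character and sends $\beta$ to the
  Bott element. So it is an isomorphism.
\end{proof}

Call a Fell $C$-algebra $B$ \emph{good} if
$\tau:\kk(S^{m}B)\to K^{C}_{0}(S^{m}B)$ is bijective for all large $m$.
Commutative algebras are good by Lemma~\ref{lem-commutative}. Goodness
passes to finite direct sums, is invariant under thin homotopy
equivalence, and holds for $B$ if it holds for $SB$. We need two further
permanence properties.

First, if $\theta:D\to B$ is thin and $D$ and $B$ are good, then so is
$C_{\theta}$. Indeed, a thin homomorphism into $C_{\theta}$ is a thin
homomorphism $f$ into $D$ together with a path of thin homomorphisms from
$0$ to $\theta\circ f$. The homotopy sequence of a homotopy fibre
therefore gives an exact sequence
\[
  \kk(S^{m+1}D)\to\kk(S^{m+1}B)\to\kk(S^{m}C_{\theta})\to
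  \kk(S^{m}D)\to\kk(S^{m}B),
\]
and the five lemma applies.

Second, goodness is invariant under equivariant Morita equivalence. By
the definition of $\kk$, the algebra $B$ is good if and only if
$B\otimes T$ is. Morita equivalent $C$-algebras become equivariantly
isomorphic after tensoring with $\K_{C}$ \cite{MP}, and hence after
tensoring with $T$.

\begin{lemma}
  \label{lem-good}
  Let $B$ be a continuous-trace $C$-algebra. Then $B$ is generated as an
  ideal by invariant abelian elements. If finitely many suffice, then $B$
  is good.
\end{lemma}
\begin{proof}
  Fix $y\in Y=\widehat B$, with stability group $H$. A generator of $H$
  acts on the fibre of $B$ at $y$ as conjugation by a unitary, some power
  of which is scalar. So the fibre contains an $H$-invariant rank-one
  projection $q$. Choose an abelian contraction $a\in B$ with $a(y)=q$,
  and let $a'$ be its average over $H$. Then $a'(y)=q$, and $a'$ has trace
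  at most $1$ at every point. Hence $(a'-\frac12)_{+}$ is abelian,
  $H$-invariant and nonzero at $y$. Multiply it by an $H$-invariant
  function in $C_{c}^{+}(Y)$ that is nonzero at $y$ and whose translates
  by $C/H$ have disjoint supports. The sum of the translates of the
  product is an invariant abelian element that is nonzero at $y$. This
  proves the first statement.

  We prove the second by induction on the number $n$ of generators. If
  $n=1$, with generator $e$, then $B$ and all its invariant ideals are
  equivariantly Morita equivalent to ideals of the commutative algebra
  $\overline{eBe}$. So they are good. If $n>1$, write $B=J_{1}+J_{2}$, where
  $J_{1}$ is generated by the first generator and $J_{2}$ by the others.
  Then $J_{1}$, $J_{2}$ and $J_{1}\cap J_{2}$ are good. Hence so is
  \[
    B'=\{f\in C_{0}(\R,B):f(t)\in J_{1}\text{ for }t\ge0,\
    f(t)\in J_{2}\text{ for }t\le0\},
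  \]
  which is the mapping cone of the thin map
  $J_{1}\cap J_{2}\to J_{1}\oplus J_{2}$.

  Choose an invariant continuous $p:Y\to[-1,1]$ equal to $-1$ off
  $\widehat J_{1}$ and to $1$ off $\widehat J_{2}$. For $s\in[0,1]$, the
  formula
  \[
    (t,y)\mapsto\bigl((1-s)t+s(p(y)+\tfrac12\arctan t),\,y\bigr)
  \]
  defines an open embedding of $\R\times Y$ into itself over $Y$.
  Extension by zero gives a homotopy of thin endomorphisms $h_{s}$ of
  $C_{0}(\R,B)=C_{0}(\R\times Y)\otimes_{C_{0}(Y)}B$. We have $h_{0}=\id$,
  each $h_{s}$ preserves $B'$, and $h_{1}$ has range in $B'$. So $B'$ is
  thinly homotopy equivalent to $SB$, and $B$ is good.
\end{proof}

The spectrum of a Fell algebra need not be Hausdorff. We repair this by
suspending with a permutation representation.

\begin{lemma}
  \label{lem-hausdorff}
  Let $I$ be a finite $C$-set. Suppose that the $C$-algebra $B$ is the sum
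  of continuous-trace ideals $J_{i}$, $i\in I$, with $c(J_{i})=J_{ci}$ for
  $c\in C$. Then $C_{0}(\C^{I})\otimes B$ has an invariant continuous-trace
  ideal $B^{\natural}$ whose inclusion induces an isomorphism on
  $K^{C}_{*}$.
\end{lemma}
\begin{proof}
  For $y\in\widehat B$, let $I(y)=\{i:y\in\widehat J_{i}\}$. For
  $v\in\C^{I}$, let $m(v)$ be the set of $i$ at which
  $\operatorname{Re}v_{i}$ is maximal. Under small perturbations $m(v)$ can
  only shrink and $I(y)$ can only grow. So $\{(v,y):m(v)\subset I(y)\}$ is
  open and invariant. Let $B^{\natural}$ be the corresponding ideal. If
  $(v,y)$ and $(v,y')$ lie in its spectrum, then $y$ and $y'$ lie in a
  common open Hausdorff set $\widehat J_{i}$. So the spectrum is Hausdorff,
  and $B^{\natural}$ has continuous trace.

  Filter the quotient by $B^{\natural}$ using the invariant open sets
  $\{y:|I(y)|\ge k\}$. The $k$th subquotient is
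  $\bigoplus_{|L|=k}C_{0}(Z_{L})\otimes B_{L}$. Here $B_{L}$ is the
  subquotient of $B$ with spectrum $\{y:I(y)=L\}$, the set $Z_{I}$ is empty,
  and for $\emptyset\neq L\subsetneq I$,
  \[
    Z_{L}=\{v:\max_{i\notin L}\operatorname{Re}v_{i}\ge
    \max_{i\in L}\operatorname{Re}v_{i}\}.
  \]
  Translation along the indicator vector of $I\setminus L$ identifies
  $Z_{L}$ with $\partial Z_{L}\times[0,\infty)$, compatibly with the action
  of $C$. So each subquotient is equivariantly contractible, and
  $K^{C}_{*}$ vanishes on the quotient.
\end{proof}

\begin{prop}
  \label{prop-thin}
  Let $B$ be a Fell $C$-algebra, let $m\in\{0,1\}$, and let
  $\xi\in KK^{C}(S^{m},B)$. There are a representation $V$, a commutative
  $C$-algebra $D$, an invertible $w\in KK^{C}(D,S^{m})$ and a thin
  homomorphism $\theta:D\to B\otimes C_{0}(V)\otimes\K_{C}$ such that
  $[\theta]=(\xi\circ w)\otimes u_{V}$.
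\end{prop}
\begin{proof}
  Call $\xi$ \emph{representable} if the conclusion holds. Thin
  homomorphisms carry representable classes to representable classes.
  Also, $\xi$ is representable if its product with the Thom class of some
  representation is, because a unit of $KK^{C}(\C,\C)$ can be absorbed
  into $w$.

  Suppose first that $B$ is good. Choose a large $l$ with $l+m$ even.
  Under Bott periodicity $\xi$ corresponds to a class in
  $K^{C}_{0}(S^{l}B)$. This class is the image under $\tau$ of a thin map
  $\theta':C_{0}(n\rho)\to C_{0}(n\rho)\otimes S^{l}B\otimes T^{\otimes k}$
  with $k\ge1$. Put $\theta=\id_{S^{m}}\otimes\theta'$,
  $D=S^{m}C_{0}(n\rho)$ and $V=(n+k)\rho\oplus\C^{(l+m)/2}$. Then
  $[\theta]=\xi\otimes u$ for an invertible
  $u\in KK^{C}(C_{0}(n\rho),C_{0}(V)\otimes\K_{C})$, and we take
  $w=\id_{S^{m}}\otimes(u_{V}^{-1}\circ u)$.

  If $B$ has continuous trace, then $\xi$ comes from a good invariant
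  ideal, by Lemma~\ref{lem-good} and the continuity of $K$-theory. So
  $\xi$ is representable.

  In general, $\xi$ comes from the ideal generated by finitely many abelian
  elements and their translates. Lemma~\ref{lem-hausdorff} applies to that
  ideal. So the product of $\xi$ with the Thom class of $\C^{I}$ comes from
  a continuous-trace ideal of $C_{0}(\C^{I})\otimes B$, and is therefore
  representable.
\end{proof}

\section{The Fell Model of a $\Gamma$-Algebra}
\label{sec-model}

Fix a $\Gamma$-algebra $A$. A \emph{model} is a pair $(B,x)$, where
$B=SB_{0}$ is the suspension of a wandering Fell $\Gamma$-algebra and
$x\in KK^{\Gamma}(B,A)$.

The representations $V$ in Proposition~\ref{prop-thin} belong to finite
subgroups of $\Gamma$, and they need not extend to $\Gamma$. In the next
proof we avoid this problem by gluing an induced copy of each
$V$-suspension of $B$ onto $B$. This gluing is the reason for working with
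non-Hausdorff spectra.

\begin{lemma}
  \label{lem-kill}
  For each model $(B,x)$ there are a model $(B',x')$ and a thin equivariant
  homomorphism $\phi:B\to B'$ such that $x'\circ[\phi]=x$ and such that,
  for every finite cyclic $C\subset\Gamma$, the map $\phi_{*}$ vanishes on
  the kernel of $x_{*}:K^{C}_{*}(B)\to K^{C}_{*}(A)$.
\end{lemma}
\begin{proof}
  List the countably many pairs $(C_{l},\xi_{l})$ with $C_{l}$ finite
  cyclic, $\xi_{l}\in KK^{C_{l}}(S^{m_{l}},B)$, $m_{l}\in\{0,1\}$ and
  $x\circ\xi_{l}=0$. Proposition~\ref{prop-thin} gives thin
  $C_{l}$-equivariant maps
  \[
    \theta_{l}:D_{l}\to B_{l}:=B\otimes C_{0}(V_{l})\otimes\K_{C_{l}}.
  \]
  Applying $b_{V_{l}}$ to the suspension coordinate of $B$ gives a thin
  $KK^{C_{l}}$-equivalence $j_{l}:B\to B_{l}$. We have
  \begin{equation}
    \label{eq-theta}
    [\theta_{l}]=[j_{l}]\circ\xi_{l}\circ w_{l}
  \end{equation}
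  with $w_{l}$ invertible.

  Write $\Ind_{l}$ for induction from $C_{l}$ to $\Gamma$. Let $\Omega$ be
  the disjoint union of a fixed point $*$ and the $\Gamma$-sets
  $\Gamma/C_{l}$. Put
  \[
    P=\bigoplus_{l}\bigl(\Ind_{l}D_{l}\oplus\Ind_{l}B\bigr),\qquad
    Q=\Bigl(\bigoplus_{l}\Ind_{l}M_{2}(B_{l})\Bigr)\oplus
    \bigl(B\otimes\K(\ell^{2}(\Omega))\bigr).
  \]
  Both are wandering Fell algebras. Define an equivariant homomorphism
  $\Theta:P\to Q$ as follows. On $\Ind_{l}D_{l}$ it is $\Ind_{l}\theta_{l}$,
  placed in the upper left corner. On $\Ind_{l}B$ it is the sum of two maps:
  $\Ind_{l}j_{l}$, placed in the lower right corner, and the inclusion
  \[
    \Ind_{l}B=B\otimes C_{0}(\Gamma/C_{l})\subset
    B\otimes\K(\ell^{2}(\Omega)).
  \]
  Each induced algebra in $P$ is a direct sum over cosets, and $\Theta$ is
  thin on each of these summands. So $C_{\Theta}$ is a wandering Fell
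  algebra by Lemma~\ref{lem-cone}.

  Let $\kappa:B\to Q$ be the embedding as the corner at $*$. It is thin and
  equivariant. Define $x_{Q}\in KK^{\Gamma}(Q,A)$ summand by summand. On the
  last summand it corresponds to $x$ under Morita equivalence, so that
  $x_{Q}\circ[\kappa]=x$. On $\Ind_{l}M_{2}(B_{l})$ it corresponds, under
  (K1) and Morita equivalence, to $-x\circ[j_{l}]^{-1}$.

  We claim that $x_{Q}\circ[\Theta]=0$. By (K1), this can be checked
  $C_{l}$-equivariantly on the summands $D_{l}$ and $B$ over the trivial
  coset. On $D_{l}$ we get $-x\circ\xi_{l}\circ w_{l}=0$ by
  \eqref{eq-theta}. On $B$ we get $-x+x=0$. This proves the claim. By the
  Puppe sequence there is $x''\in KK^{\Gamma}(C_{\Theta},SA)$ with
  $x''\circ[\iota]=Sx_{Q}$, where $\iota:SQ\to C_{\Theta}$ is the inclusion.

  Next, $\kappa_{*}\xi_{l}$ lies in the image of $\Theta_{*}$ on
  $K^{C_{l}}_{*}$. Indeed, the class $\xi_{l}$ in the summand $B$ over the
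  trivial coset is sent to $(j_{l*}\xi_{l},\kappa_{*}\xi_{l})$. The class
  $w_{l}^{-1}$ in the summand $D_{l}$ over the trivial coset is sent to
  $(j_{l*}\xi_{l},0)$. It follows that $\iota\circ S\kappa$ annihilates the
  suspension of each $\xi_{l}$.

  Finally, apply Lemma~\ref{lem-bott} for the trivial group and $V=\C$ to
  the suspension coordinate of $B$. This gives a thin $\Gamma$-equivariant
  map $b:B\to S^{2}B\otimes\K$ whose class is $\id_{B}\otimes u$ with
  $u\in KK(\C,S^{2}\otimes\K)$ invertible. Put
  \[
    B'=SC_{\Theta}\otimes\K,\qquad
    \phi=\bigl(S(\iota\circ S\kappa)\otimes\id_{\K}\bigr)\circ b,
  \]
  and $x'=(\id_{A}\otimes u^{-1})\circ(Sx''\otimes\id_{\K})$. These have the
  required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fell}]
  Let $B_{1}$ be the direct sum of one copy of
  $C_{0}(\Gamma/C)\otimes S^{m+2}$ for each finite cyclic $C$, each
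  $m\in\{0,1\}$ and each element of $K^{C}_{m}(A)$. By (K1), these elements
  define $x_{1}\in KK^{\Gamma}(B_{1},A)$, and $x_{1}$ induces surjections on
  all the groups $K^{C}_{*}$. Repeated use of Lemma~\ref{lem-kill} gives
  models $(B_{n},x_{n})$ and thin maps $\phi_{n}:B_{n}\to B_{n+1}$ with
  $x_{n+1}\circ[\phi_{n}]=x_{n}$. By construction,
  $\varinjlim_{n}K^{C}_{*}(B_{n})\to K^{C}_{*}(A)$ is bijective for every
  finite cyclic $C$.

  The inductive limit $B$ is a wandering Fell algebra by
  Lemma~\ref{lem-cone}. Let $B^{h}$ be the homotopy colimit of the sequence
  in $KK^{\Gamma}$, that is, the cone of the identity minus the shift on
  $\bigoplus_{n}B_{n}$. Then
  $K^{C}_{*}(B^{h})=\varinjlim_{n}K^{C}_{*}(B_{n})$. The canonical maps
  $B_{n}\to B$ and the morphisms $x_{n}$ extend to morphisms $B^{h}\to B$ and
  $B^{h}\to A$, and both are $K$-equivalences.

  By Proposition~\ref{prop-necessary}, $B$ and all the $B_{n}$ lie in
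  $\Boot^{\Gamma}$. Hence so does $B^{h}$, and $B^{h}\to B$ is invertible. We
  obtain a $K$-equivalence from $B$ to $A$. Since $B\in\Boot^{\Gamma}$, it is
  invertible if and only if $A\in\Boot^{\Gamma}$. The last statement follows
  from Lemma~\ref{lem-frame} and Remark~\ref{rem-psi}.
\end{proof}

\section{Groupoids Associated to Kirchberg Algebras}
\label{sec-kirchberg}

We now embed a wandering Fell algebra in a simple algebra without changing
its $KK^{\Gamma}$-class and without losing the diagonal. We use Kumjian's
Cuntz--Pimsner construction \cite{Kum2}, which was made equivariant in
\cite{Mey,OS}. To remove the isotropy that this construction creates, we
borrow from Evington and Sibbel \cite{ES1} the idea of building in a minimal
homeomorphism of a point-like space. By \cite{DPS}, there is an infinite
compact metric space $Z$ with a minimal homeomorphism $\zeta$ such that
$C(Z)$ is $KK$-equivalent to $\C$. We let $\Gamma$ act trivially on $Z$.

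Let $B\neq0$ be a wandering Fell $\Gamma$-algebra with a frame $(p_{i})$. Let
$\pi_{0}$ be the direct sum of a dense sequence of irreducible
representations, each repeated infinitely often. In each summand, every
$p_{i}$ has rank at most one. So we obtain an orthonormal basis by choosing
a unit vector in the range of each $p_{i}$ that is nonzero there. Let $\pi$
be the regular covariant representation induced from $\pi_{0}$. It acts on
$\ell^{2}(\Omega)$, where $\Omega$ is the product of $\Gamma$ with the chosen
basis, and $\Gamma$ acts by permuting $\Omega$. The representation $\pi$ is
faithful and nondegenerate, and its range contains no nonzero compact
operator. If $b\in p_{i}Bp_{j}$, then the matrix of $\pi(b)$ has at most one
nonzero entry in each row and each column. This matrix is diagonal if $i=j$,
and has zero diagonal if $i\neq j$.

Put $B_{Z}=B\otimes C(Z)$. Make $E=\ell^{2}(\Omega)\otimes B_{Z}$ an
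equivariant correspondence over $B_{Z}$ by
\[
  (b\otimes g)\cdot(\eta\otimes a)=\pi(b)\eta\otimes(1\otimes g\circ\zeta)a.
\]
Its Fock module is $\Fock=\bigoplus_{\mu}\delta_{\mu}\otimes B_{Z}$, where
$\mu$ runs over the finite words in $\Omega$. On words of length $n\ge1$,
the element $b\otimes g$ acts by $\pi(b)$ on the first letter and by
$g\circ\zeta^{n}$ on $B_{Z}$. Let $s_{\mu}$ be the isometry of $\Fock$ that
prefixes the word $\mu$. The Toeplitz algebra $\Toep$ of $E$ is densely
spanned by the \emph{monomials}
\begin{equation}
  \label{eq-monomial}
  n=s_{\mu}(b\otimes g)s_{\nu}^{*},\qquad b\in p_{i}Bp_{j},\quad g\in C(Z).
\end{equation}
It carries an action $\alpha$ of $\Gamma$ that commutes with the gauge action
of $\T$.

\begin{lemma}
  \label{lem-diagonal}
  The algebra $\Toep$ has a $\Gamma$-invariant diagonal that is fixed
  pointwise by the gauge action.
\end{lemma}
\begin{proof}
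  Let $P_{\mu,i}$ be the projection of $\Fock$ onto
  $\delta_{\mu}\otimes p_{i}B_{Z}$. These projections sum strictly to $1$ and
  are permuted by $\Gamma$. Each corner $P_{\mu,i}\mathcal L(\Fock)P_{\mu,i}$
  is commutative. So $\Phi(a)=\sum_{\mu,i}P_{\mu,i}aP_{\mu,i}$ is a faithful
  equivariant expectation of $\mathcal L(\Fock)$ onto a commutative
  subalgebra. For $n$ as in \eqref{eq-monomial}, the form of $\pi(b)$ shows
  that $\Phi(n)=n$ if $\mu=\nu$ and $i=j$, and that $\Phi(n)=0$ otherwise.
  Hence $\Phi$ maps $\Toep$ onto the closed span $\mathcal D$ of the monomials
  of the first kind, and $\mathcal D$ is the set of elements of $\Toep$ fixed
  by $\Phi$. This algebra is $\Gamma$-invariant and is fixed by the gauge
  action. It contains an approximate identity for $\Toep$, because each
  monomial is a limit of its products with elements of $\mathcal D$.

  The block matrix of a monomial $n$ with respect to the $P_{\mu,i}$ has at
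  most one nonzero entry in each row and each column. So $\Phi$ fixes
  $n\mathcal Dn^{*}$ and $n^{*}\mathcal Dn$, and $n$ normalizes $\mathcal D$.

  It remains to write a monomial $n$ with $\Phi(n)=0$ as a sum of monomials
  of square zero. If $|\mu|=|\nu|$, then either $\mu\neq\nu$ or $i\neq j$, and
  $n^{2}=0$. Suppose that $k=|\mu|-|\nu|\neq0$. Since $\zeta$ has no periodic
  points, a partition of unity reduces us to the case
  $g\cdot(g\circ\zeta^{-k})=0$. Let $C(Z)$ act on $\Fock$ through
  $M(B_{Z})$, so that $fs_{\mu}=s_{\mu}(f\circ\zeta^{|\mu|})$. Then $n=fn_{0}$,
  where $f=g\circ\zeta^{-|\mu|}$ and $n_{0}=s_{\mu}(b\otimes1)s_{\nu}^{*}$.
  Since $n_{0}f=(f\circ\zeta^{-k})n_{0}$, we get
  $n^{2}=f\,(f\circ\zeta^{-k})\,n_{0}^{2}=0$.
\end{proof}

\begin{lemma}
  \label{lem-simple}
  The algebra $\Toep$ is simple and nuclear, the action $\alpha$ is amenable,
  and $\Toep$ is $KK^{\Gamma}$-equivalent to $B$.
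\end{lemma}
\begin{proof}
  The inclusion $B_{Z}\subset\Toep$ is a $KK^{\Gamma}$-equivalence by the
  equivariant form of Pimsner's theorem; see \cite[\S4]{Pim} and \cite{Mey}.
  Also $B_{Z}$ is $KK^{\Gamma}$-equivalent to $B$.

  The fixed-point algebra $\Toep^{\T}$ is the closure of an increasing union of
  invariant subalgebras. Each of these has a finite invariant composition
  series with factors
  $\K(E^{\otimes k})=\K(\ell^{2}(\Omega^{k}))\otimes B_{Z}$. The factors are
  wandering Fell algebras, so their crossed products are of type~I. Hence
  $\Toep^{\T}\rtimes\Gamma$ is nuclear, and so is its quotient
  $\Toep^{\T}\rtimes_{r}\Gamma=(\Toep\rtimes_{r}\Gamma)^{\T}$. By
  \cite[Theorem~4.5.2]{BO}, $\Toep\rtimes_{r}\Gamma$ is nuclear. So $\Toep$ is
  nuclear and $\alpha$ is amenable.

  Let $J$ be a nonzero ideal of $\Toep$. Since $\mathcal D$ is a diagonal,
  $J\cap\mathcal D\neq0$. The ideal $J'\subset J$ generated by
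  $J\cap\mathcal D$ is gauge invariant. The left action of $B_{Z}$ on $E$ is
  injective and meets $\K(E)$ trivially, so $\Toep$ is the Cuntz--Pimsner
  algebra of $E$. By the gauge-invariant uniqueness theorem
  \cite[Theorem~6.4]{Kat3}, the ideal $I=J'\cap B_{Z}$ is nonzero. It satisfies
  $\langle E,I\cdot E\rangle\subset I$.

  Take $0\neq a\in I\subset C(Z,B)$, and let $O=\{z:a(z)\neq0\}$. Since $\pi$
  is faithful, $\langle E,a\cdot E\rangle$ generates the ideal
  $B\otimes C_{0}(\zeta^{-1}(O))$. By iteration, $I$ contains
  $B\otimes C_{0}(\zeta^{-k}(O))$ for all $k\ge1$. These open sets cover $Z$ by
  minimality, so $I=B_{Z}$. Since $B_{Z}$ generates $\Toep$ as an ideal,
  $J=\Toep$.
\end{proof}

\begin{lemma}
  \label{lem-outer}
  Suppose that $\gamma\in\Gamma$ moves some point of $\widehat B$. Then
  $\alpha_{\gamma}\otimes\id$ is an outer automorphism of
  $\Toep\otimes\Oinf\otimes\K$.
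\end{lemma}
\begin{proof}
  Take $y\in\widehat B$ with $\gamma y\neq y$, and take $z\in Z$. Let $\Pi$ be
  the representation of $\Toep$ induced through $\Fock$ from the irreducible
  representation $(y,z)$ of $B_{Z}$. Its \emph{vacuum space} is the orthogonal
  complement of the ranges of the creation operators, and $B_{Z}$ acts there
  by $(y,z)$. The representation $\Pi\circ\alpha_{\gamma}^{-1}$ has the same
  vacuum space, and $B_{Z}$ acts there by $(\gamma y,z)$.

  If $\alpha_{\gamma}\otimes\id$ were inner, then tensoring with a
  representation of $\Oinf\otimes\K$ would show that infinite multiples of
  $\Pi$ and $\Pi\circ\alpha_{\gamma}^{-1}$ are equivalent. An intertwining
  unitary preserves the vacuum spaces, so $\gamma y=y$. This is a
  contradiction.
\end{proof}

We use two more known results. The algebra $\Oinf$ has a diagonal
\cite[Theorem~D]{ES1}. Two amenable outer actions of a countable group on
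stable Kirchberg algebras are cocycle conjugate if they are
$KK^{\Gamma}$-equivalent \cite{GS}. Here \emph{outer} means that each
nontrivial group element acts by an outer automorphism.

\begin{thm}
  \label{thm-main}
  Let $\Gamma$ be a countable group. Every class in $\Boot^{\Gamma}$ is
  represented by an amenable outer action on a stable Kirchberg algebra that
  leaves a diagonal invariant. Moreover, for an amenable outer action $\alpha$
  of $\Gamma$ on a stable Kirchberg algebra $A$, the following are equivalent.
  \begin{enumerate}
  \item $(A,\alpha)$ lies in $\Boot^{\Gamma}$.
  \item $\alpha$ is cocycle conjugate to an action that leaves a diagonal
    invariant; that is, to the action on $\cs_{r}(G;\Sigma)$ induced by an
    action of $\Gamma$ on a twist $\Sigma$ over a second-countable principal
    Hausdorff \'etale groupoid $G$.
  \item $\alpha$ is cocycle conjugate to an action that leaves a Cartan
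    subalgebra invariant.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Theorem~\ref{thm-fell}, a class in $\Boot^{\Gamma}$ is represented by a
  wandering Fell algebra $B$. Adding the equivariantly contractible summand
  $C_{0}(\Gamma\times(0,1])$, we may assume that every $\gamma\neq e$ moves a
  point of $\widehat B$. By Lemma~\ref{lem-frame}, we may also assume that $B$
  has a frame.

  Form $\Toep$ as above, and let $\Gamma$ act on $A'=\Toep\otimes\Oinf\otimes\K$
  through the first factor. By Lemma~\ref{lem-simple}, $A'$ is a stable
  Kirchberg algebra, the action is amenable, and $A'$ is
  $KK^{\Gamma}$-equivalent to $B$. The action is outer by
  Lemma~\ref{lem-outer}. A product of principal groupoids is principal. So the
  tensor product of the diagonal of Lemma~\ref{lem-diagonal} with diagonals in
  $\Oinf$ and $\K$ is an invariant diagonal in $A'$. This proves the first
  statement.

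  The first statement and \cite{GS} show that (a) implies (b). Diagonals are
  Cartan subalgebras, so (b) implies (c). Cocycle conjugacy preserves
  amenability and the $KK^{\Gamma}$-class, so (c) implies (a) by
  Proposition~\ref{prop-necessary}.
\end{proof}

\begin{cor}
  \label{cor-amenable}
  Let $\Gamma$ be a countable amenable group, and let $\alpha$ be an outer
  action of $\Gamma$ on a stable Kirchberg algebra $A$. Then $\alpha$ is
  cocycle conjugate to an action leaving a diagonal invariant if and only if,
  for each finite cyclic $C\subset\Gamma$, the restriction $\alpha|_{C}$ is
  $KK^{C}$-equivalent to an action on a type~I algebra. If $\Gamma$ is torsion
  free, this holds if and only if $A$ satisfies the UCT.
\end{cor}
\begin{proof}
  All actions of $\Gamma$ are amenable, and $\Gamma$ has the Haagerup property.
  Combine Theorem~\ref{thm-main} with Lemma~\ref{lem-recognize}, (K2) and (K3).
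\end{proof}

\begin{remark}
  The cocycle can be removed by stabilizing. If $(v_{\gamma})$ is a cocycle for
  $\alpha$ and $\lambda$ is the regular representation of $\Gamma$, then
  $\sum_{\gamma}v_{\gamma}\otimes e_{\gamma\gamma}$ conjugates
  $\alpha\otimes\Ad\lambda$ to $(\Ad v\circ\alpha)\otimes\Ad\lambda$. So under
  the conditions of Theorem~\ref{thm-main}, the action
  $\alpha\otimes\Ad\lambda$ on $A\otimes\K(\ell^{2}(\Gamma))$ itself leaves a
  diagonal invariant.
\end{remark}

Stable UCT Kirchberg algebras have untwisted principal groupoid models
\cite[Theorem~A]{ES1}. Their group actions need not have untwisted models of
any kind.

\begin{example}
  \label{ex-twist}
  Let $\Gamma=\Z^{3}$ and $0\neq\delta\in H^{3}(\T^{3},\Z)$. Let $A_{\delta}$ be
  the stable continuous-trace algebra over $\T^{3}$ with class $\delta$, and let
  $B_{\delta}$ be its pull-back to $\R^{3}$, with the action by deck
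  transformations. The algebra $SB_{\delta}$ is wandering, and it is
  $KK$-equivalent to $\C$ if we forget the action. So Theorem~\ref{thm-main}
  and the Kirchberg--Phillips theorem give an outer action $\alpha$ of $\Z^{3}$
  on $\Oinf\otimes\K$ that is $KK^{\Gamma}$-equivalent to $SB_{\delta}$. We claim
  that $\alpha$ is not cocycle conjugate to the action on $\cs_{r}(G)$ induced
  by an action on an untwisted \'etale groupoid $G$.

  Suppose it were. Inversion in $G$ gives an isomorphism of $\cs_{r}(G)$ with
  its opposite algebra \cite{BS}, and this isomorphism is equivariant. So
  $B_{\delta}$ is $KK^{\Gamma}$-equivalent to
  $B_{\delta}^{\mathrm{op}}=B_{-\delta}$. Hence their mapping tori are
  $KK$-equivalent over $\T^{3}$. These mapping tori are
  $A_{\pm\delta}\otimes C_{0}(\R^{3})$. The equivalence induces an isomorphism of
  the Atiyah--Hirzebruch spectral sequences over $\T^{3}$, and it acts on the
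  $E_{2}$-pages by a single sign. Up to a universal sign, the differential
  $d_{3}:H^{0}\to H^{3}$ is multiplication by the Dixmier--Douady class
  \cite{Ros}. Therefore $\delta=-\delta$, which is false.
\end{example}

\appendix

\section{Amenable Twists and the Bootstrap Class}
\label{sec-appendix}

We prove Proposition~\ref{prop-necessary}, following the pattern of
\cite{BL1}. Let $H$ be a second-countable amenable Hausdorff \'etale groupoid.
Tu \cite{Tu} showed that $C_{0}(H^{(0)})$ is $KK^{H}$-equivalent to a proper
$H$-algebra. By the work of B\"onicke and Proietti \cite{BP}, each separable
$H$-algebra $E$ then lies in the localizing subcategory generated by the
iterates $L^{n}(E)$, $n\ge1$. Here $L$ is the direct sum of the functors
$\Ind_{H'}^{H}\Res_{H'}^{H}$ over a countable family of proper open subgroupoids
$H'$. The iterates are proper, and they are of type~I when $E$ is; this is how
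the UCT is obtained in \cite{BP}. We use the result in the following form.

\begin{itemize}
\item[(K4)] Each separable type~I $H$-algebra lies in the localizing
  subcategory of $KK^{H}$ generated by the proper type~I $H$-algebras.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop-necessary}]
  Write $A=\cs_{r}(G;\Sigma)$, with $\Gamma$ acting on the twist. Then
  $\Sigma\rtimes\Gamma$ is a twist over the \'etale groupoid
  $H=G\rtimes\Gamma$, and its reduced \cs-algebra is $A\rtimes_{r}\Gamma$. This
  algebra is nuclear, so $H$ is amenable \cite{Tks}.

  Let $c:H\to\Gamma$ be the canonical homomorphism. Let $H$ act on $\Gamma$ by
  left translation through $c$, and let $\Gamma$ act on itself by right
  translation. For an $H$-algebra $E$, put
  \[
    c_{!}(E)=(E\otimes C_{0}(\Gamma))\rtimes H.
  \]
  This is a $\Gamma$-algebra. Descent \cite{LG} carries the commuting action of
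  $\Gamma$ along, and makes $c_{!}$ a functor $KK^{H}\to KK^{\Gamma}$. It commutes
  with suspensions, mapping cones and countable direct sums.

  Suppose that $E$ is of type~I and is proper over an $H$-space $W$. Then
  $c_{!}(E)$ is the crossed product of a type~I algebra by the proper \'etale
  groupoid $H\ltimes(W\times\Gamma)$, and so is of type~I. It is also an algebra
  over the proper $\Gamma$-space $H\backslash(W\times\Gamma)$. So
  $c_{!}(E)\in\Boot^{\Gamma}$ by (K2), (K3) and Lemma~\ref{lem-recognize}. By
  (K4), it follows that $c_{!}(E)\in\Boot^{\Gamma}$ for every separable type~I
  $H$-algebra $E$.

  By the stabilization theorem \cite{IKSW2}, the Fell line bundle of
  $\Sigma\rtimes\Gamma$ is equivalent over $H$ to the Fell bundle of an
  $H$-algebra $E$ whose fibres are algebras of compact operators. Pull this
  equivalence back to the skew product $H\times_{c}\Gamma$. This shows that
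  $c_{!}(E)$ is equivariantly Morita equivalent to the twisted \cs-algebra of the
  skew product. That algebra is the crossed product of $A\rtimes\Gamma$ by the
  dual coaction, with its dual action. By duality, it is equivariantly Morita
  equivalent to $A$. Hence $A\in\Boot^{\Gamma}$.
\end{proof}

\begin{thebibliography}{IKSW18}

\bibitem[AD87]{AD} C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non
    commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987).

\bibitem[BL17]{BL1} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT
    problem}, Adv. Math. \textbf{316} (2017).

\bibitem[BL20]{BL2} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT
    problem, II}, Math. Ann. \textbf{378} (2020).

\bibitem[BP24]{BP} C.~B\"onicke and V.~Proietti, \emph{Categorical approach to
    the Baum--Connes conjecture for \'etale groupoids}, J. Inst. Math. Jussieu
  \textbf{23} (2024).

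\bibitem[BO08]{BO} N.~P. Brown and N.~Ozawa, \emph{\cs-algebras and
    finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[BS21]{BS} A.~Buss and A.~Sims, \emph{Opposite algebras of groupoid
    \cs-algebras}, Israel J. Math. \textbf{244} (2021).

\bibitem[CKRW97]{CKRW} D.~Crocker, A.~Kumjian, I.~Raeburn and D.~P. Williams,
  \emph{An equivariant Brauer group and actions of groups on \cs-algebras},
  J. Funct. Anal. \textbf{146} (1997).

\bibitem[DPS18]{DPS} R.~J. Deeley, I.~F. Putnam and K.~R. Strung,
  \emph{Constructing minimal homeomorphisms on point-like spaces and a dynamical
    presentation of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{742}
  (2018).

\bibitem[DEM14]{DEM} I.~Dell'Ambrogio, H.~Emerson and R.~Meyer, \emph{An
    equivariant Lefschetz fixed-point formula for correspondences}, Doc. Math.
  \textbf{19} (2014).

\bibitem[DD63]{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces
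    hilbertiens et de \cs-alg\`ebres}, Bull. Soc. Math. France \textbf{91}
  (1963).

\bibitem[ES26a]{ES1} S.~Evington and P.~Sibbel, \emph{Principal groupoid models
    for stable UCT Kirchberg algebras}, arXiv:2605.30147.

\bibitem[ES26b]{ES2} S.~Evington and P.~Sibbel, \emph{Every classifiable simple
    \cs-algebra has a \cs-diagonal}, arXiv:2611.04648.

\bibitem[GS24]{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical
    Kirchberg--Phillips theorem}, Acta Math. \textbf{232} (2024).

\bibitem[HK01]{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory
    for groups which act properly and isometrically on Hilbert space}, Invent.
  Math. \textbf{144} (2001).

\bibitem[aHKS11]{HKS} A.~an Huef, A.~Kumjian and A.~Sims, \emph{A
    Dixmier--Douady theorem for Fell algebras}, J. Funct. Anal. \textbf{260}
  (2011).

\bibitem[IKSW18a]{IKSW} M.~Ionescu, A.~Kumjian, A.~Sims and D.~P. Williams,
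  \emph{The Dixmier--Douady classes of certain groupoid \cs-algebras with
    continuous trace}, arXiv:1801.00832.

\bibitem[IKSW18b]{IKSW2} M.~Ionescu, A.~Kumjian, A.~Sims and D.~P. Williams,
  \emph{A stabilization theorem for Fell bundles over groupoids}, Proc. Roy.
  Soc. Edinburgh Sect. A \textbf{148} (2018).

\bibitem[Kat04]{Kat3} T.~Katsura, \emph{On \cs-algebras associated with
    \cs-correspondences}, J. Funct. Anal. \textbf{217} (2004).

\bibitem[Kat08a]{Kat1} T.~Katsura, \emph{A class of \cs-algebras generalizing
    both graph algebras and homeomorphism \cs-algebras IV, pure infiniteness},
  J. Funct. Anal. \textbf{254} (2008).

\bibitem[Kat08b]{Kat2} T.~Katsura, \emph{A construction of actions on Kirchberg
    algebras which induce given actions on their $K$-groups}, J. Reine Angew.
  Math. \textbf{617} (2008).

\bibitem[Kum86]{Kum1} A.~Kumjian, \emph{On \cs-diagonals}, Canad. J. Math.
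  \textbf{38} (1986).

\bibitem[Kum04]{Kum2} A.~Kumjian, \emph{On certain Cuntz--Pimsner algebras},
  Pacific J. Math. \textbf{217} (2004).

\bibitem[LG99]{LG} P.-Y. Le~Gall, \emph{Th\'eorie de Kasparov \'equivariante et
    groupo\"{\i}des I}, $K$-Theory \textbf{16} (1999).

\bibitem[Li20]{Li} X.~Li, \emph{Every classifiable simple \cs-algebra has a
    Cartan subalgebra}, Invent. Math. \textbf{219} (2020).

\bibitem[May96]{May} J.~P. May et al., \emph{Equivariant homotopy and cohomology
    theory}, CBMS Regional Conference Series 91, Amer. Math. Soc., 1996.

\bibitem[Mey21]{Mey} R.~Meyer, \emph{On the classification of group actions on
    \cs-algebras up to equivariant $KK$-equivalence}, Ann. $K$-Theory \textbf{6}
  (2021).

\bibitem[MNa24]{MNa} R.~Meyer and G.~Nadareishvili, \emph{A universal
    coefficient theorem for actions of finite groups on \cs-algebras},
  arXiv:2406.11787.

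\bibitem[MN06]{MN} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via
    localisation of categories}, Topology \textbf{45} (2006).

\bibitem[MP84]{MP} J.~A. Mingo and W.~J. Phillips, \emph{Equivariant triviality
    theorems for Hilbert \cs-modules}, Proc. Amer. Math. Soc. \textbf{91} (1984).

\bibitem[OS21]{OS} N.~Ozawa and Y.~Suzuki, \emph{On characterizations of
    amenable \cs-dynamical systems and new examples}, Selecta Math. (N.S.)
  \textbf{27} (2021).

\bibitem[Pim97]{Pim} M.~V. Pimsner, \emph{A class of \cs-algebras generalizing
    both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst.
  Commun. \textbf{12} (1997).

\bibitem[RT85]{RT} I.~Raeburn and J.~L. Taylor, \emph{Continuous trace
    \cs-algebras with given Dixmier--Douady class}, J. Austral. Math. Soc. Ser.
  A \textbf{38} (1985).

\bibitem[Ren08]{Ren} J.~Renault, \emph{Cartan subalgebras in \cs-algebras},
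  Irish Math. Soc. Bull. \textbf{61} (2008).

\bibitem[Ros89]{Ros} J.~Rosenberg, \emph{Continuous-trace algebras from the
    bundle theoretic point of view}, J. Austral. Math. Soc. Ser. A \textbf{47}
  (1989).

\bibitem[Sna81]{Sna} V.~Snaith, \emph{Localized stable homotopy of some
    classifying spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981).

\bibitem[Spi07a]{Spi1} J.~Spielberg, \emph{Graph-based models for Kirchberg
    algebras}, J. Operator Theory \textbf{57} (2007).

\bibitem[Spi07b]{Spi2} J.~Spielberg, \emph{Non-cyclotomic presentations of
    modules and prime-order automorphisms of Kirchberg algebras}, J. Reine
  Angew. Math. \textbf{613} (2007).

\bibitem[S{\O}10]{SO} M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{A Bott
    inverted model for equivariant unitary topological $K$-theory}, Math. Scand.
  \textbf{106} (2010).

\bibitem[Tak14]{Tks} T.~Takeishi, \emph{On nuclearity of \cs-algebras of Fell
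    bundles over \'etale groupoids}, Publ. Res. Inst. Math. Sci. \textbf{50}
  (2014).

\bibitem[Tak67]{Tak} M.~Takesaki, \emph{Covariant representations of
    \cs-algebras and their locally compact automorphism groups}, Acta Math.
  \textbf{119} (1967).

\bibitem[Tu99]{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les
    feuilletages moyennables}, $K$-Theory \textbf{17} (1999).

\end{thebibliography}

\end{document}
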